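\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vT}{\boldsymbol{\mathcal{T}}}
\newcommand{\vn}{\varepsilon}
\newcommand{\isig}{\overleftarrow{\sigma}}
\newcommand{\Proofof}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Gaussian extrema over random intervals]{Extrema of multi-dimensional Gaussian processes over random intervals: a short proof via first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}
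\maketitle

{\bf Abstract:} This note gives a short proof of the theorem of Ji and Peng on the asymptotics of
$$
\pk{\cap_{i=1}^n\Big(\sup_{t\in[0,\T_i]}(X_i(t)+c_it)>a_iu\Big)},\qquad u\to\infty,
$$
for independent Gaussian processes $X_i$ with stationary increments and an independent regularly varying horizon $\vT$. We compare $\vT$ with the vector of first passage times, which we control by one elementary maximal inequality. The variance functions need only be regularly varying at infinity. The original statement requires two corrections, a missing factor and a boundary condition, and we show that both are necessary.

\section{Introduction}

Consider a continuous centered Gaussian process $X$ with stationary increments, observed up to an independent random time $\T$. For regularly varying $\T$, the tail of $\sup_{t\in[0,\T]}X(t)$ was determined by D\c{e}bicki, Zwart and Borst \cite{DZB04}. Later work covers Weibullian horizons \cite{AD11}, horizons that depend on the threshold \cite{DHJ14}, and queues driven by fractional Brownian motion (fBm) \cite{DKKM26}.

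Ji and Peng \cite{JP22} treated the multi-dimensional problem
\begin{equation}\label{eq:Pu}
P(u):=\pk{\cap_{i=1}^n\Big(\sup_{t\in[0,\T_i]}(X_i(t)+c_it)>a_iu\Big)},\qquad u\to\infty,
\end{equation}
where the $X_i$ are independent, $c_i\in\R$, $a_i>0$, and $\vT=(\T_1,\dots,\T_n)$ is an independent regularly varying vector. Their main result, Theorem 3.1, has two cases, according to whether some drift vanishes. Its proof, the only one we know of, establishes a lower and an upper bound in each case. For negative drifts it relies on Dieker's exact asymptotics and their proof \cite{Die05}. For the other drifts it relies on the theorem of \cite{DZB04}, on estimates inside the proof of that theorem, and on a uniform functional limit theorem. It also uses the continuity of the law of the supremum of fBm and the multivariate Breiman lemma.

The aim of this note is to prove the theorem without any of these inputs. The event in \eqref{eq:Pu} says that each $\T_i$ exceeds the first passage time of the $i$th process. We condition these times to be finite, which produces the exponentially small factor in the asymptotics exactly. It then suffices to know that the rescaled passage times converge in law and are rarely small. For every sign of the drift this follows from the bound
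$$
\Big\lVert\sup_{s\in[0,t]}|X(s)|\Big\rVert_p\le C\norm{X(t)}_2,\qquad t\ge1,
$$
which takes a few lines to prove; for negative drift we add one application of the Borell--TIS inequality. The portmanteau theorem then gives both bounds in both cases at once. Of the four conditions {\bf C1}--{\bf C4} on the variances in \cite{JP22}, only {\bf C2} is used.

The argument also shows that the statement in \cite{JP22} must be corrected in two places; see Remark \ref{rem:corr}. Our references to \cite{JP22} are to its arXiv version, which we have not compared with the journal text.

The individual devices are classical. The maximal inequality is proved by the bisection method; see \cite{Mor76,Wu07}. The Borell--TIS inequality is used to locate a Gaussian maximum in, e.g., \cite{Die05,DHJ14}. Conditional limit theorems for the time of ruin appear, under further assumptions, in \cite{Die05b,HP08}. The scaling limit in Lemma \ref{lem:max}(c) follows, under further assumptions, from Lemma 5.2 of \cite{DZB04}. Lemma \ref{lem:rv} is a variant of Breiman's lemma \cite{Bre65,BDM02} in which the multiplier depends on $u$. Our contribution is to combine them into a direct proof.

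\medskip
{\it Organization of the rest of the paper}: Section 2 lists the textbook facts that we use. Section 3 states the theorem and explains the corrections. Section 4 contains the proofs, and the Appendix contains the one lemma on regularly varying vectors.

\section{Notation and Preliminaries}

Products, powers and inequalities of vectors are taken coordinate by coordinate. Thus $(\vk y,\vk\infty]=\{\vk x:\vk x>\vk y\}$ and $[\vk y,\vk\infty]=\{\vk x:\vk x\ge\vk y\}$. We write $\Rightarrow$ for convergence in distribution and $\norm{\cdot}_p$ for the $L^p$ norm. The letter $C$ denotes a constant that may change from line to line and may depend on $p$, but not on $t$, $u$, $N$ or $\vn$.

Fix a norm $|\cdot|$ on $\R^n$ and put $\overline G(y)=\pk{|\vT|>y}$. A vector $\vT$ with positive components is {\it regularly varying} with index $\alpha>0$ and limiting measure $\nu$ if $\pk{\vT/y\in\cdot}/\overline G(y)$ converges vaguely to $\nu$ on $[-\infty,\infty]^n\setminus\{\vk0\}$ as $y\to\infty$. Here $\nu$ is a non-null Radon measure carried by $[0,\infty)^n$, with $\nu(sK)=s^{-\alpha}\nu(K)$ for $s>0$; see \cite{Res07}. Then $\overline G$ is regularly varying with index $-\alpha$. By homogeneity, for $y>0$,
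\begin{equation}\label{eq:null}
\nu\{|\vk x|>y\}=y^{-\alpha},\qquad \nu\{|\vk x|=y\}=\nu\{x_i=y\}=0.
\end{equation}
Karamata's theorem \cite[Theorem 1.5.11]{BGT} states that, for $p>\alpha$,
\begin{equation}\label{eq:kar}
\int_0^y t^{p-1}\overline G(t)\,dt\sim\frac{y^p\,\overline G(y)}{p-\alpha},\qquad y\to\infty.
\end{equation}

All Gaussian processes in \eqref{eq:Pu} are taken from the following class.

\medskip
{\bf Assumption A:} $X(t),t\ge0$, is an a.s.\ continuous centered Gaussian process with stationary increments and $X(0)=0$, and $\sigma(t)=\norm{X(t)}_2$ is regularly varying at infinity with index $H\in(0,1)$.
\medskip

Such a $\sigma$ is continuous. It is positive on $(0,\infty)$, since a zero would make it periodic. The uniform convergence theorem \cite[Theorem 1.5.2]{BGT}, applied to $\sigma(t)$ and to $\sigma(t)/t$, gives, as $u\to\infty$,
\begin{equation}\label{eq:uct}
\frac{\sigma(us)}{\sigma(u)}\to s^H\ \text{ uniformly on }[0,1],\qquad
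\frac{\sigma(us)}{s\,\sigma(u)}\to s^{H-1}\ \text{ uniformly on }[1,\infty).
\end{equation}
Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:pot}
C^{-1}(y/t)^{H/2}\le\sigma(y)/\sigma(t)\le C(y/t)^{(1+H)/2},\qquad 1\le t\le y.
\end{equation}
There is a function $\isig$, regularly varying with index $1/H$, such that $\sigma(\isig(u))\sim\isig(\sigma(u))\sim u$ \cite[Theorem 1.5.12]{BGT}.

We use the Borell--TIS inequality \cite[Theorem 2.1.1]{AT07} in the following form. If $Y$ is an a.s.\ continuous and bounded centered Gaussian process on a set $A\subset[0,\infty)$, then $\mu=\E{\sup_AY}$ is finite and
\begin{equation}\label{eq:borell}
\pk{\sup_AY\ge y}\le\exp\Big(-\frac{(y-\mu)^2}{2\sup_A\mathrm{Var}\,Y}\Big),\qquad y>\mu.
\end{equation}
In particular, $\sup_A|Y|$ has finite moments of all orders.

Finally, let $B_H$ be a standard fBm with Hurst index $H$, and put
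$$
\xi=\sup_{t\in[0,1]}B_H(t),\qquad t^*=\frac{H}{1-H}.
$$
We have $\xi>0$ a.s. Indeed, the standard normal variables $\delta^{-kH}B_H(\delta^k)$, $1\le k\le N$, have correlations tending to $0$ as $\delta\downarrow0$, so $\pk{\xi=0}\le2^{-N}$ for every $N$.

\section{Main results}

As in \cite{JP22}, number the coordinates so that the first $n_-$ drifts are negative, the next $n_0$ are zero, and the rest are positive. A subscript $i$ marks the objects attached to $X_i$, and $\xi_1,\dots,\xi_n$ are taken independent. Put
$$
\psi_i(u)=\pk{\sup_{t\ge0}(X_i(t)+c_it)>u},\qquad
\widetilde\nu(K)=\E{\nu(\vk\xi^{-1/\vk H}K)}.
$$

If $n_0=0$, let $b(u)=u$. If $n_0>0$, let $b(u)=\isig_{n_-+1}(u)$ and assume, again as in \cite{JP22}, that there is a set $D=\{n_-+1,\dots,n_-+m\}$, $1\le m\le n_0$, such that
$$
\isig_i(u)\sim k_ib(u),\ \ k_i>0,\quad i\in D;\qquad
\isig_i(u)=o(b(u)),\quad n_-+m<i\le n_-+n_0.
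$$
In that case define $\vk d$ by $d_i=k_ia_i^{1/H_i}$ for $i\in D$ and $d_i=0$ otherwise. Since $H_i=H_{n_-+1}$ on $D$, this is the vector written $\vk k\vk a_0^{1/H_{n_-+1}}$ in \cite{JP22}. With empty products equal to $1$, set
$$
R(u)=\frac{P(u)}{\pk{|\vT|>b(u)}\prod_{i=1}^{n_-}\psi_i(a_iu)}.
$$

\begin{theo}\label{thm:main}
Let $X_1,\dots,X_n$ be independent and satisfy Assumption {\bf A}. Let $\vT>\vk0$ be independent of them and regularly varying with index $\alpha$ and limiting measure $\nu$.
\begin{itemize}
\item[(i)] If $n_0>0$, then
\begin{equation}\label{eq:bounds}
\widetilde\nu((\vk d,\vk\infty])\le\liminf_{u\to\infty}R(u)\le\limsup_{u\to\infty}R(u)\le\widetilde\nu([\vk d,\vk\infty])<\infty.
\end{equation}
The two bounds coincide, so that $R(u)\to\widetilde\nu((\vk d,\vk\infty])$, whenever
\begin{equation}\label{eq:B}
\nu\{\vk x\ge\vk0:\ x_i>0\text{ for all }i\in D,\ x_j=0\text{ for some }j\notin D\}=0.
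\end{equation}
\item[(ii)] If $n_0=0$, then $R(u)\to\nu((\vk a_1,\vk\infty])$, where
$$
\vk a_1=\Big(\frac{a_1t_1^*}{|c_1|},\dots,\frac{a_{n_-}t^*_{n_-}}{|c_{n_-}|},\frac{a_{n_-+1}}{c_{n_-+1}},\dots,\frac{a_n}{c_n}\Big).
$$
\end{itemize}
\end{theo}

\begin{remark}\label{rem:corr}
This is Theorem 3.1 of \cite{JP22}, under weaker assumptions on the $\sigma_i$ and with two corrections. We state it as a limit of $R(u)$ because the constants may be zero.

(a) In \cite{JP22} the first $n_-$ entries of $\vk a_1$ are $t_i^*/|c_i|$, without the factor $a_i$. That version contradicts itself already for $n=n_-=1$. Replacing $(a_1,u)$ by $(1,a_1u)$ leaves $P(u)$ unchanged, but multiplies the claimed asymptotics by $a_1^{-\alpha}$.

(b) By \eqref{eq:null} and homogeneity, \eqref{eq:B} says that $[\vk d,\vk\infty]$ is a $\nu$-continuity set. It holds automatically if $m=n$, or if $\nu$ gives no mass to the coordinate hyperplanes. It is not listed as a hypothesis in \cite{JP22} because Section 2 there asserts that all rectangles are continuity sets. That assertion can fail when a face lies in a coordinate hyperplane, and the formula can then fail too.
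\end{remark}

The next example shows that, without \eqref{eq:B}, the limit is not determined by $\nu$.

\begin{example}\label{ex}
Let $X_1,X_2$ be standard Brownian motions, $(c_1,c_2)=(0,1)$ and $a_1=a_2=1$, and use the maximum norm. Let $\pk{Z>y}=y^{-\alpha}$ for $y\ge1$, and fix $\beta\in(0,1)$. Let $\vT$ equal $(Z,Z)$ or $(Z,Z^\beta)$ according to an independent fair coin. For every $\beta$ we have $|\vT|=Z$, and $\nu$ is split equally between the diagonal and the first axis. With $\gamma=\E{\xi_1^{2\alpha}}$, the bounds in \eqref{eq:bounds} are $\gamma/2$ and $\gamma$. Both are attained:
$$
R(u)\to\gamma/2\ \text{ if }\beta<1/2,\qquad R(u)\to\gamma\ \text{ if }\beta>1/2.
$$
The formula in \cite{JP22} gives $\gamma/2$ in both cases.
\end{example}

In fact \eqref{eq:B} describes exactly those $\nu$ for which that formula holds for every horizon.

\begin{prop}\label{prop:sharp}
If $n_0>0$ and \eqref{eq:B} fails, then the bounds in \eqref{eq:bounds} differ, and $R(u)$ converges to the upper bound for some horizon with limiting measure $\nu$.
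\end{prop}

\section{Proof of main results}

We prove two lemmas about a single process $X$ satisfying Assumption {\bf A}, and then deduce the theorem. The proofs of Example \ref{ex} and Proposition \ref{prop:sharp}, which the theorem does not need, close the section. Write
$$
M(t)=\sup_{s\in[0,t]}X(s),\qquad S(t)=\sup_{s\in[0,t]}|X(s)|.
$$

\begin{lem}\label{lem:max}
\begin{itemize}
\item[(a)] For every $p\ge1$, $\norm{S(t)}_p\le C\sigma(t)$ for all $t\ge1$.
\item[(b)] $X(t)/t\to0$ a.s.\ as $t\to\infty$, and for every $\kappa>0$,
$$\lim_{u\to\infty}\E{\sup_{t\ge0}\frac{|X(t)|}{u+\kappa t}}=0.$$
\item[(c)] $M(t)/\sigma(t)\Rightarrow\xi$ as $t\to\infty$.
\end{itemize}
\end{lem}

\Proofof{Lemma \ref{lem:max}} We may assume $p>1/H$. Each variable
$$S_k(t)=\sup_{s\in[0,t]}|X(kt+s)-X(kt)|$$
has the law of $S(t)$. Bounding a maximum of $p$th powers by their sum, we get
\begin{equation}\label{eq:block}
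\Big\lVert\max_{0\le k<N}S_k(t)\Big\rVert_p\le N^{1/p}\norm{S(t)}_p.
\end{equation}

(a) The function $r(t)=\norm{S(t)}_p/\sigma(t)$ is locally bounded on $[1,\infty)$, by \eqref{eq:borell} and the monotonicity of $S$. Since $S(2t)\le|X(t)|+\max(S_0(t),S_1(t))$, \eqref{eq:block} gives
$$
r(2t)\le\frac{\sigma(t)}{\sigma(2t)}\big(C+2^{1/p}r(t)\big).
$$
Now $2^{1/p}\sigma(t)/\sigma(2t)\to2^{1/p-H}<1$. So there is $\rho<1$ with $r(2t)\le C+\rho\,r(t)$ for all large $t$, and iteration shows that $r$ is bounded.

(b) By (a) and \eqref{eq:pot}, $\sum_k2^{-k}\E{S(2^k)}<\infty$. Hence $2^{-k}S(2^k)\to0$ a.s., which gives the first claim. The expectation in the second claim is at most
$$
\frac{\E{S(1)}}{u}+\sum_{k\ge1}\frac{\E{S(2^k)}}{u+\kappa2^{k-1}},
$$
and this tends to $0$ by dominated convergence.

(c) Let $M_N(t)=\max_{0\le k<N}X(kt/N)$. The covariance of $X(ts)/\sigma(t)$ and $X(ts')/\sigma(t)$ equals
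$$\frac{\sigma^2(ts)+\sigma^2(ts')-\sigma^2(t|s-s'|)}{2\sigma^2(t)},$$
which converges to that of $B_H(s)$ and $B_H(s')$. So $M_N(t)/\sigma(t)\Rightarrow\max_{0\le k<N}B_H(k/N)$ as $t\to\infty$, and this limit tends to $\xi$ as $N\to\infty$. Moreover $0\le M(t)-M_N(t)\le\max_{0\le k<N}S_k(t/N)$, so by \eqref{eq:block} and (a),
$$
\limsup_{t\to\infty}\frac{\norm{M(t)-M_N(t)}_p}{\sigma(t)}\le CN^{1/p-H}\to0,\qquad N\to\infty.
$$
Testing against bounded Lipschitz functions now gives the claim. \QED

For $c\in\R$ and $u>0$, let
$$
\tau(u)=\inf\{t\ge0:X(t)+ct>u\},\qquad\psi(u)=\pk{\tau(u)<\infty}>0.
$$
Let $\widehat\tau(u)$ have the law of $\tau(u)$ conditioned on $\tau(u)<\infty$. By continuity of the paths,
\begin{equation}\label{eq:dual}
\sup_{s\in[0,t]}(X(s)+cs)>u\iff\tau(u)<t,
\end{equation}
and $X(\tau(u))+c\tau(u)=u$ when $\tau(u)$ is finite. Define a time scale and a limit by
$$
(\ell(u),\zeta)=\begin{cases}(u,\ 1/c),&c>0,\\ (\isig(u),\ \xi^{-1/H}),&c=0,\\ (u,\ t^*/|c|),&c<0.\end{cases}
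$$

\begin{lem}\label{lem:tau}
If $c\ge0$, then $\psi\equiv1$. For every $c$, we have $\widehat\tau(u)/\ell(u)\Rightarrow\zeta$ as $u\to\infty$. For every $p\ge1$ and all large $u$,
\begin{equation}\label{eq:small}
\pk{\widehat\tau(u)\le t}\le C\,(t/\ell(u))^p\qquad\text{for all }t\ge1.
\end{equation}
\end{lem}

\Proofof{Lemma \ref{lem:tau}} The bound \eqref{eq:small} is trivial once $t$ exceeds a fixed multiple of $\ell(u)$, so we check it only below such a multiple.

{\it Case $c>0$.} By Lemma \ref{lem:max}(b), $X(t)+ct\sim ct$ a.s. Hence $\tau(u)$ is finite. It tends to infinity with $u$, so $u=X(\tau(u))+c\tau(u)\sim c\tau(u)$ a.s. For $1\le t\le u/(2c)$, Markov's inequality, Lemma \ref{lem:max}(a) and \eqref{eq:pot} give
$$
\pk{\tau(u)\le t}\le\pk{S(t)\ge u/2}\le C(\sigma(t)/u)^p\le C(t/u)^p.
$$

{\it Case $c=0$.} Since $\xi>0$ a.s., Lemma \ref{lem:max}(c) shows that $M(t)\to\infty$ in probability, so $\psi\equiv1$. For $s>0$ we have $\sigma(s\ell(u))\sim s^Hu$. Thus, at every continuity point $s$ of the law of $\zeta$,
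$$
\pk{\tau(u)<s\ell(u)}=\pk{M(s\ell(u))>u}\to\pk{\xi>s^{-H}}=\pk{\zeta<s}.
$$
For $1\le t\le\ell(u)$, Markov's inequality with exponent $2p/H$, Lemma \ref{lem:max}(a) and \eqref{eq:pot} give
$$
\pk{\tau(u)\le t}\le\pk{S(t)\ge u}\le C\big(\sigma(t)/\sigma(\ell(u))\big)^{2p/H}\le C(t/\ell(u))^p.
$$

{\it Case $c<0$.} Put $Y_u(s)=X(us)/(u+|c|us)$ and $x_u=u/\sigma(u)$. By \eqref{eq:uct},
$$
x_u\norm{Y_u(s)}_2=\frac{\sigma(us)}{\sigma(u)(1+|c|s)}\to v(s):=\frac{s^H}{1+|c|s}\qquad\text{uniformly in }s\ge0.
$$
The function $v$ vanishes at infinity and has its unique maximum at $\zeta$. Fix $\delta>0$ and let $A=\{s\ge0:|s-\zeta|\ge\delta\}$, so that $w:=\sup_Av<v(\zeta)$. If $\tau(u)$ is finite, then $Y_u(\tau(u)/u)=1$. Also $\E{\sup_A|Y_u|}\to0$ by Lemma \ref{lem:max}(b). Hence \eqref{eq:borell} yields
$$
\pk{\tau(u)/u\in A}\le\pk{\sup_AY_u\ge1}\le\exp\Big(-\frac{(1+o(1))x_u^2}{2w^2}\Big).
$$
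On the other hand, the tail of a single normal variable gives
$$
\psi(u)\ge\pk{Y_u(\zeta)>1}=\exp\Big(-\frac{(1+o(1))x_u^2}{2v(\zeta)^2}\Big).
$$
Divide the two estimates, and note that $x_u\ge C^{-1}u^{(1-H)/2}$ by \eqref{eq:pot}. For every $p$ and all large $u$ we obtain
$$
\pk{|\widehat\tau(u)/u-\zeta|\ge\delta}\le u^{-p}.
$$
This proves the convergence. With $\delta=\zeta/2$ it also proves \eqref{eq:small} for $1\le t\le\zeta u/2$. \QED

\Proofof{Theorem \ref{thm:main}} By \eqref{eq:dual}, $P(u)$ is the probability that $\tau_i(a_iu)<\T_i$ for all $i$. These passage times are independent of each other and of $\vT$. Conditioning on all of them being finite gives the identity
\begin{equation}\label{eq:factor}
P(u)=\pk{\vT>\vk\eta(u)}\prod_{i=1}^{n_-}\psi_i(a_iu),
\end{equation}
where the coordinates $\eta_i(u)=\widehat\tau_i(a_iu)$ are independent of each other and of $\vT$.

In case (ii), $\ell_i(a_iu)/b(u)=a_i$. In case (i), $\ell_i(a_iu)/b(u)\to d_i$, because $\isig_i$ has index $1/H_i>1$; in particular $u=o(b(u))$. So Lemma \ref{lem:tau} gives
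$$
\frac{\vk\eta(u)}{b(u)}\Rightarrow\vk\theta:=\begin{cases}\vk\xi^{-1/\vk H}\vk d&\text{in case (i)},\\ \vk a_1&\text{in case (ii)}.\end{cases}
$$
By \eqref{eq:small}, condition \eqref{eq:cond} of Lemma \ref{lem:rv} holds with $j=n_-+1$ in case (i) and with $j=1$ in case (ii). That lemma and \eqref{eq:factor} give
$$
\E{\nu((\vk\theta,\vk\infty])}\le\liminf_{u\to\infty}R(u)\le\limsup_{u\to\infty}R(u)\le\E{\nu([\vk\theta,\vk\infty])}<\infty.
$$
In case (i) this is \eqref{eq:bounds}. The set $[\vk\theta,\vk\infty]\setminus(\vk\theta,\vk\infty]$ is covered by the hyperplanes $\{x_i=\theta_i\}$ with $\theta_i>0$ and, in case (i), the set in \eqref{eq:B}. The hyperplanes are $\nu$-null by \eqref{eq:null}. Hence the two bounds agree in case (ii), and in case (i) under \eqref{eq:B}. \QED

\Proofof{Example \ref{ex}} Here $b(u)=u^2$. Writing $\tau_i=\tau_i(u)$, we have
$$
2P(u)=\pk{Z>\max(\tau_1,\tau_2)}+\pk{Z>\max(\tau_1,\tau_2^{1/\beta})}.
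$$
By Lemma \ref{lem:tau}, $\tau_1/u^2\Rightarrow\xi_1^{-2}$ and $\tau_2/u\Rightarrow1$. Both maxima satisfy \eqref{eq:cond}, since they dominate $\tau_1$. Lemma \ref{lem:rv} with $n=1$ shows that the first term is asymptotic to $\gamma u^{-2\alpha}$, and that so is the second if $\beta>1/2$. If $\beta<1/2$, choose $\lambda\in(2\beta,1)$. By \eqref{eq:small} with $p$ large, the second term is at most
$$
\pk{\tau_2\le u^\lambda}+\pk{Z>u^{\lambda/\beta}}=o(u^{-2\alpha}).
$$
\QED

\Proofof{Proposition \ref{prop:sharp}} For each value of $\vk\theta$, the set in \eqref{eq:B} is a countable union of dilations of
$$\{\vk x\ge\vk\theta:\ x_j=0\text{ for some }j\notin D\}.$$
The latter set therefore has positive measure, and the bounds in \eqref{eq:bounds} differ.

Let $g=\sum_{j\notin D}\ell_j$, so that $g(u)=o(b(u))$. The function $\sqrt{y\,g(\sigma_{n_-+1}(y))}$ is regularly varying with positive index, so it is asymptotic to a positive nondecreasing function $h$. Then $h(y)=o(y)$, and $g(u)=o(h(\vn b(u)))$ for every $\vn>0$. By the first property, the vector with coordinates $\T_i'=\T_i+h(|\vT|)$ has limiting measure $\nu$, and $\pk{|\vT'|>y}\sim\overline G(y)$. By the second, $\pk{\eta_j(u)<h(\vn b(u))}\to1$ for $j\notin D$. Hence, by independence,
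$$
\pk{\vT'>\vk\eta(u)}\ge(1-o(1))\,\pk{\T_i>\eta_i(u)\text{ for all }i\in D,\ |\vT|>\vn b(u)}.
$$
Apply the first step of the proof of Lemma \ref{lem:rv} to the open set $\{x_i>y_i\text{ for all }i\in D\}$, and let $\vn\downarrow0$. For the horizon $\vT'$ this gives
$$
\liminf_{u\to\infty}R(u)\ge\E{\nu\{x_i>\theta_i\text{ for all }i\in D\}}=\widetilde\nu([\vk d,\vk\infty]).
$$
The matching upper bound is \eqref{eq:bounds}. \QED

\section{Appendix}

The following lemma involves no Gaussian processes.

\begin{lem}\label{lem:rv}
Let $\vT>\vk0$ be regularly varying with index $\alpha$ and limiting measure $\nu$, and let $b=b(u)\to\infty$. Let $\vk\eta=\vk\eta(u)$ be random vectors in $[0,\infty)^n$, independent of $\vT$, with $\vk\eta/b\Rightarrow\vk\theta$. Suppose that for some $j$, some $p>\alpha$ and all large $u$,
\begin{equation}\label{eq:cond}
\pk{\eta_j\le t}\le C(t/b)^p\qquad\text{for all }t\ge1.
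\end{equation}
Then
$$
\E{\nu((\vk\theta,\vk\infty])}\le\liminf_{u\to\infty}\frac{\pk{\vT>\vk\eta}}{\overline G(b)}\le\limsup_{u\to\infty}\frac{\pk{\vT>\vk\eta}}{\overline G(b)}\le\E{\nu([\vk\theta,\vk\infty])}<\infty.
$$
\end{lem}

\Proofof{Lemma \ref{lem:rv}} Fix $\vn>0$ and let $\nu_\vn$ be the restriction of $\nu$ to $\{|\vk x|>\vn\}$. The event $\{|\vT|>\vn b\}$ has probability asymptotic to $\vn^{-\alpha}\overline G(b)$. Conditionally on it, $\vT/b$ and $\vk\eta/b$ are independent, and their laws converge weakly to $\vn^\alpha\nu_\vn$ (by \eqref{eq:null}) and to the law of $\vk\theta$. Apply the portmanteau theorem to the open set $\{(\vk x,\vk y):\vk x>\vk y\}$ and the closed set $\{(\vk x,\vk y):\vk x\ge\vk y\}$. It shows that all limit points of
$$
\pk{\vT>\vk\eta,\ |\vT|>\vn b}\big/\overline G(b)
$$
lie between $\E{\nu_\vn((\vk\theta,\vk\infty])}$ and $\E{\nu_\vn([\vk\theta,\vk\infty])}$.

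For the remaining part, condition on $\vT$ and use \eqref{eq:cond} with $t=\max(1,\T_j)$. Since $\T_j\le C|\vT|$,
$$
\pk{\vT>\vk\eta,\ |\vT|\le\vn b}
\le\frac{C}{b^{p}}\Big(1+\E{|\vT|^p\,1_{\{|\vT|\le\vn b\}}}\Big)
\le\frac{C}{b^{p}}\Big(1+p\int_0^{\vn b}t^{p-1}\overline G(t)\,dt\Big).
$$
By \eqref{eq:kar} and $b^p\overline G(b)\to\infty$, the right side is at most $C\vn^{p-\alpha}\overline G(b)$ for large $u$. Letting $\vn\downarrow0$ gives the two bounds, by monotone convergence.

Finally, \eqref{eq:cond} implies $\pk{\theta_j<s}\le Cs^p$ for $s>0$. Hence
$$\E{\nu([\vk\theta,\vk\infty])}\le\nu\{x_j\ge1\}\,\E{\theta_j^{-\alpha}}<\infty.$$
\QED

\end{document}
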